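\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{cleveref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{Federated Differential Privacy with Batch Contamination\\ in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

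\begin{abstract}
We determine the minimax rate for estimating a $d$-dimensional mean from $K$ servers holding $n$ observations each, under pure $\alpha$-federated differential privacy (FDP), when each server holds arbitrary data with probability $\varepsilon$. The inliers have bounded $v$th directional moments, $v\in(1,\infty]$, and identity covariance if $v>2$. Provided that $K$ exceeds $d^{1+\gamma}$ by a poly-logarithmic factor, for any fixed $\gamma>0$, the rate is
\[
\frac{d}{nK}\vee\Big(\frac{d^2}{n^2K\alpha^2}\Big)^{1-1/v}\vee\frac{\varepsilon^2}{n}\vee\Big(\frac{\varepsilon}{n}\Big)^{2-2/v}
\]
up to poly-logarithmic factors. The costs of privacy and contamination therefore separate, the latter does not depend on the dimension, and its univariate phase transition is unchanged. The optimal procedure filters outliers online. It tolerates a different outlier distribution at every server and does not need to know $\varepsilon$. We then show that the separation is a product of interaction. For Gaussian inliers, $n\alpha^2\le1$ and polynomially many servers, a protocol with $r$ rounds pays $\varepsilon^2d^{1/r}/n$ for contamination, and this order is attained. Two-stage procedures, which are optimal in one dimension, can thus lose a factor of nearly $\sqrt d$.
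\end{abstract}

\section{Introduction}\label{sec-intro}
A federated analysis has to protect the individuals whose records a server holds, and it has to survive servers whose records are wrong. It is natural to ask whether either requirement makes the other more expensive. \citet{Li2023} found that it does not in several problems under local differential privacy (LDP). \citet{Ng2026} reached the same conclusion for a univariate mean under federated differential privacy (FDP) with contaminated batches, and discovered a phase transition in the cost of contamination for heavy-tailed data. They ask which of these features persist beyond univariate mean estimation.

There are reasons to expect a different answer in high dimensions. A univariate method applied to each coordinate multiplies the cost of contamination by $d$. Estimators that avoid this factor search for directions of excess variance and discard the data responsible. Under FDP the covariance matrix is far more expensive to estimate than the mean, each server speaks only once, and the directions used by the outliers may change from one server to the next. We show that both features nevertheless persist, and we quantify the interaction between servers that this requires.

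\Cref{sec-setup} gives the setup, and Sections~\ref{sec-contrib} and~\ref{sec-related} describe our contributions and related work. The minimax rate is established in \Cref{sec-rate}, and protocols with few rounds are studied in \Cref{sec-rounds}. All proofs are in the Appendices.

\subsection{General setup}\label{sec-setup}
We use the homogeneous model of \citet{Ng2026} with vector-valued observations. Server $k\in[K]$ holds a batch $X_k\in(\R^d)^n$.

\subsubsection{Privacy}
The servers publish messages $Z_1,\dots,Z_K$ in this order, with values in standard Borel spaces. A public random seed $Z_0$ is available; it could equally be published by the first server.

\begin{definition}[FDP]\label{def-fdp}
A mechanism $Q=\{Q_k\}_{k=1}^K$ is $\alpha$-FDP if
\[
Q_k(\cdot\mid X,Z_{0:k-1})\le e^\alpha Q_k(\cdot\mid X',Z_{0:k-1})
\]
for every $k$, every $Z_{0:k-1}$ and all batches $X,X'$ that differ in one observation.
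\end{definition}
We assume throughout that $\alpha\in(0,1]$. The case $n=1$ is sequentially interactive LDP.

\subsubsection{Batch contamination}
The batches are independent, with
\begin{equation}\label{eq-model}
X_k\sim(1-\varepsilon)P^{\otimes n}+\varepsilon G_k ,
\end{equation}
where $\varepsilon\in[0,1/2)$ and $G_1,\dots,G_K$ are arbitrary, possibly different, distributions on $(\R^d)^n$. For $v\in(1,\infty)$, let $\mathcal P_v$ consist of the distributions $P$ whose mean $\theta$ has $\|\theta\|\le1$ and for which
\begin{equation}\label{eq-class}
\sup_{\|u\|=1}\{\E_{x\sim P}|\ip{u}{x-\theta}|^v\}^{1/v}\le4\sqrt v,\qquad\text{and, if }v>2,\quad\Cov(P)=\Id .
\end{equation}
The class $\mathcal P_\infty=\bigcap_{v}\mathcal P_v$ consists of isotropic sub-Gaussian distributions and contains $\cN(\theta,\Id)$ for $\|\theta\|\le1$.

\subsubsection{Minimax risk}
We study
\begin{equation}\label{eq-risk}
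\mathcal R_v=\inf_{Q}\inf_{\hat\theta}\sup_{P\in\mathcal P_v}\sup_{G_1,\dots,G_K}\E\|\hat\theta(Z_{0:K})-\theta\|^2,
\end{equation}
where $Q$ ranges over the $\alpha$-FDP mechanisms.

\subsection{Contributions}\label{sec-contrib}
\begin{itemize}
\item \Cref{thm-rate} determines $\mathcal R_v$ up to poly-logarithmic factors for every $v\in(1,\infty]$, every batch size and every $\alpha\le1$, once $K$ is slightly larger than $d$. No term of the rate contains both $\alpha$ and $\varepsilon$, and no term contains both $d$ and $\varepsilon$. We know of no earlier multivariate minimax rate for FDP with batch contamination.
\item The upper bound uses two components. One is a pure differentially private mechanism that imitates Gaussian noise addition on every batch, including a contaminated one (\Cref{lem-local}). The other is an online filter that controls a $d\times d$ second moment matrix using poly-logarithmically many private matrix-vector products per server (\Cref{alg-refine}).
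\item \Cref{thm-rounds} identifies the cost of contamination with $r$ rounds as $\varepsilon^2d^{1/r}/n$, for Gaussian inliers with $n\alpha^2\le1$. No polynomial increase in the number of servers can make up for missing rounds, and a dimension-free cost takes of order $\log d/\log\log d$ of them.
\end{itemize}

\subsection{Related work}\label{sec-related}
\textbf{Robust statistics.} Efficient estimators with nearly dimension-free error are due to \citet{DKKLMS2019} and \citet{LRV2016}. \citet{DHL2019} score observations by a sketched matrix exponential. Algorithmically, the closest work to ours is \citet{DKPP2022}, who run such a filter on a stream of i.i.d.\ contaminated observations with near-linear memory. Their method revisits one fixed distribution, which is not available under \eqref{eq-model}. Multivariate means with untrusted batches and bounded covariance are studied without privacy by \citet{Aliakbarpour2026}.

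\medskip\noindent
\textbf{Privacy and robust statistics.} Private and robust estimation of a high-dimensional mean is well understood in the central model \citep{Liu2021,HKMN2023}, where one curator sees all the data. For $n=1$ and a common outlier distribution, a statistical query algorithm can be simulated under LDP at polynomial cost \citep{KLNRS2011}, but this alone does not give the rate. \citet{Chhor2023} allow contamination after privatisation, in which case the two costs interact. Our lower bound on the cost of privacy follows the Fisher information method of \citet{Barnes2020} and \citet{Cai2024}.

\medskip\noindent
\textbf{Tools.} Our sketches follow a variant of the iteration of \citet{Oja1982}. \citet{Price2024} showed that the growth of this iteration controls the top eigenvalue of an adversarial stream with a spectral gap; \Cref{lem-product} plays that role here without a gap. Using each sketch only once is the sketch switching idea of \citet{BJWY2022}. \Cref{lem-local} builds on the exponential mechanism \citep{MT2007} and on propose-test-release \citep{DL2009}. The lower bound in \Cref{sec-rounds} matches moments along hidden directions, as do \citet{DKS2017} and \citet{DF2020}.

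\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, $[x]_a=(x\vee-a)\wedge a$, $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_{\mathrm F}$ for the Frobenius norm, and $\phi$ for the standard Gaussian density. The constants $c,C$ are absolute, and $\kappa,\kappa_0,\kappa_1$ depend only on $v$ and on the parameter $\gamma$ of \Cref{thm-rate}. The relations $\lesssim_{\log}$, $\gtrsim_{\log}$ and $\asymp_{\log}$ hide factors $\kappa\log^\kappa(2nKd)$. Put
\[
\Lambda=A\log(2nKd),
\]
where $A$ is a sufficiently large constant depending only on $(v,\gamma)$. A quantity is \emph{negligible} if it is at most $(2nKd)^\kappa e^{-c\Lambda}$, with $\kappa$ and $c$ independent of $A$. An event is negligible if its probability is. Sums of polynomially many negligible quantities are negligible, and $A$ is chosen last.

\section{Mean estimation in high dimensions}\label{sec-rate}
With the convention $1/\infty=0$, let
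\[
\Psi_v=\frac{d}{nK}\vee\Big(\frac{d^2}{n^2K\alpha^2}\Big)^{1-1/v}\vee\frac{\varepsilon^2}{n}\vee\Big(\frac{\varepsilon}{n}\Big)^{2-2/v}.
\]

\begin{theorem}\label{thm-rate}
Fix $v\in(1,\infty]$ and $\gamma>0$. There are an absolute constant $c>0$ and a constant $\kappa=\kappa(v,\gamma)$ such that, if
\begin{equation}\label{eq-cond}
\varepsilon\le c\qquad\text{and}\qquad K\ge\kappa\,d^{1+\gamma}\log^\kappa(2nKd),
\end{equation}
then $\mathcal R_v\asymp_{\log}1\wedge\Psi_v$. For $v=\infty$ the same rate holds over the Gaussian subclass.
\end{theorem}

The theorem combines Propositions~\ref{prop-LB} and~\ref{prop-UB}, and only the upper bound uses \eqref{eq-cond}. To put the condition on $K$ in context, the term $\varepsilon^2/n$ exceeds the sampling error only when $K>d/\varepsilon^2$.

For Gaussian inliers the rate is
\[
\frac{d}{nK}\vee\frac{d^2}{n^2K\alpha^2}\vee\frac{\varepsilon^2}{n}.
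\]
Privacy is therefore free when $n\alpha^2\ge d$. For $v\in(2,\infty)$, the dominant cost of contamination switches between $\varepsilon^2/n$ and $(\varepsilon/n)^{2-2/v}$ at $\varepsilon\asymp n^{1-v/2}$, whatever the dimension. Setting $d=1$ gives the rates of \citet{Ng2026}, whose further term $(nK)^{-(2-2/v)}$ is dominated by the cost of privacy when $\alpha\le1$.

Nothing is assumed about the covariance when $v\le2$. When $v>2$ we assume that it is known, which \citet{Ng2026} did not need in one dimension. Without such an assumption, high-dimensional robust estimation meets computational barriers even in the absence of privacy \citep{HL2019}.

\subsection{Lower bound}
\begin{proposition}\label{prop-LB}
For all $d,n,K$ and $\varepsilon$, we have $\mathcal R_v\ge c(1\wedge\Psi_v)$. For $v=\infty$ this holds over the Gaussian subclass.
\end{proposition}
The proof, in \Cref{app-LB}, treats privacy and contamination one at a time by standard methods. The substance of \Cref{thm-rate} is that imposing them together costs nothing more.

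\subsection{Upper bound}
The estimator repeatedly halves the radius $R$ of a ball that contains $\theta$. In each stage, server $k$ removes some of its observations and represents the rest by a vector $Y_k$. If a set $\cO$ of the $N$ servers in the stage is contaminated, then
\begin{equation}\label{eq-CS}
\Big\|\sum_{k\in\cO}Y_k\Big\|^2\le|\cO|\,\Big\|\sum_{k\in\cO}Y_kY_k^\top\Big\| .
\end{equation}
The aim is to keep the last norm small. To this end we maintain thin random matrices, called sketches, whose columns are repeatedly multiplied by the excess second moment. Each server removes observations that are large in the directions of the current sketches.

Privacy protects single observations, so it is single observations that must be removed. Consequently $Y_k$ depends on the sketches in a way that a contaminated batch can exploit. We therefore use each sketch as a filter over only one run of consecutive servers. We arrange these runs in a tree, so that only poly-logarithmically many sketches are alive at any time.

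If $v=\infty$, the procedure is run with $v=\Lambda$. There are $\ell_0=\lceil\log_2(nK)\rceil$ stages. Let $L=\lceil\Lambda^{2+2/\gamma}\rceil$, let $N=L^H$ be the largest power of $L$ not exceeding $K/\ell_0$, and put
\[
p=\lceil\Lambda\rceil(L+1),\qquad m=HLp,\qquad\iota=\mathbf 1\{v>2\}.
\]
For a radius $R\in[1/(nK),1]$ and a sufficiently large absolute constant $C_2$, define
\begin{equation}\label{eq-tuning}
\begin{gathered}
T=\Lambda^2(\Lambda^3/R)^{1/(v-1)},\qquad B=3R+\Lambda^2\Big(\frac1{\sqrt n}+\frac Tn\Big),\qquad\sigma=\Lambda^5m\Big(B+\frac{T\sqrt d}{n\alpha}\Big),\\
\tau=2\Lambda mB\sigma,\qquad\lambda_j=C_2RBN\Lambda^{j-H}\quad(0\le j\le H).
\end{gathered}
\end{equation}
Here $T$ is the threshold for an observation, $B$ is the threshold for a batch mean, and $\sigma$ and $\tau$ are noise levels.

Each server receives \emph{filters} $F_1,\dots,F_H$, which are matrices with $d$ columns and unit Frobenius norm, and \emph{queries} $u_1,\dots,u_m\in\R^d$. Put $F_0=d^{-1/2}\Id$ and $\|x\|_*=\max_{0\le j\le H}\|F_jx\|$. For a batch $(x_i)_{i=1}^n$, write $\cI_0=\{i:\|x_i\|_*\le T\}$ and $S_\cI=\sum_{i\in\cI}x_i$.

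\begin{lemma}\label{lem-local}
There is an $\alpha$-differentially private mechanism with two steps. The first does not use the queries. It selects $\cI\subseteq\cI_0$ and $w\in[0,1]$, and so defines $Y=wS_\cI/n$. The second outputs $\zeta_0,\dots,\zeta_m\in\R^d$. For a number $b\in\{0,mB\}$ depending only on the tuning parameters, and for every batch, (a) and (b) hold outside a negligible event determined by the first step.
\begin{enumerate}
\item[(a)] If $w>0$, then $\|S_\cI\|_*\vee T|\cI^c|\le2nB$.
\item[(b)] Suppose that either $w=0$ or
\begin{equation}\label{eq-valid}
\max_{i\in\cI}|\ip{u_l}{x_i}|\le4T\quad\text{and}\quad|\ip{u_l}{S_\cI}|\le\Lambda nB\qquad\text{for all }l\in[m].
\end{equation}
Then, given the first step, the law of the output is within negligible total variation distance of
\begin{equation}\label{eq-ideal}
\cN(Y,\sigma^2\Id)\otimes\bigotimes_{l=1}^m\cN(YY^\top u_l,\ \tau^2\Id+b^2YY^\top).
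\end{equation}
\item[(c)] If the $x_i$ are i.i.d., satisfy \eqref{eq-class} and have a mean of norm at most $R$, then $w=1$ and $\cI=\cI_0$ outside a negligible event.
\end{enumerate}
\end{lemma}

For $0\le j\le H$, divide the $N$ servers of a stage into consecutive \emph{level-$j$ blocks} of size $L^j$. A level-$j$ block with $j\ge1$ has $L$ \emph{children} at level $j-1$. Let $\Pi$ be the $p\times p$ block diagonal matrix made of $\lceil\Lambda\rceil$ copies of the cyclic permutation matrix of order $L+1$.

\begin{algorithm}
\caption{FDP mean estimation in high dimensions}\label{alg-main}
\begin{algorithmic}[1]
\State Set $\theta_0\gets0$.
\For{$\ell=0,\dots,\ell_0-1$}
\State On $N$ new servers, subtract $\theta_\ell$ from every observation and run \textsc{Refine}$(2^{-\ell})$.
\State Project the result onto the ball of radius $2^{-\ell}$ about $0$, and add it to $\theta_\ell$ to obtain $\theta_{\ell+1}$.
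\EndFor
\State \Return the projection $\hat\theta$ of $\theta_{\ell_0}$ onto the unit ball.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}
\caption{\textsc{Refine}$(R)$}\label{alg-refine}
\begin{algorithmic}[1]
\For{$k=1,\dots,N$}
\State For each $j\in[H]$ such that $k$ begins a level-$j$ block, draw from the seed new independent $d\times p$ standard Gaussian matrices $V_{j,1},\dots,V_{j,L}$.
\State For each $j\in[H]$, let $s_j$ be the index of the child containing $k$ within its level-$j$ block. Set $\nu_j\gets\|V_{j,s_j}\|_{\mathrm F}$ and $F_j\gets V_{j,s_j}^\top/\nu_j$.
\State Server $k$ applies \Cref{lem-local}. Its queries are the columns of $V_{j,s}/\nu_j$ for all $j$ and all $s>s_j$, padded with zeros. It publishes $\zeta_{k,0}$ and the corresponding $d\times p$ matrices of answers $Z_{k,j,s}$.
\State For each $j$ such that $k$ ends a child $W$ of its level-$j$ block, and each $s>s_j$, set
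\[
V_{j,s}\gets V_{j,s}+\frac1{\lambda_{j-1}}\sum_{k'\in W}\Big(\nu_jZ_{k',j,s}-\frac\iota nV_{j,s}\Big)\Pi .
\]
\EndFor
\State \Return $N^{-1}\sum_{k=1}^N\zeta_{k,0}$.
\end{algorithmic}
\end{algorithm}

The factor $\Pi$ keeps the different orders of an ordered matrix product in different columns, so that they cannot cancel. The norm of a sketch must then grow quickly whenever the accumulated second moment is large. On the other hand, the filter limits this growth. Comparing the two bounds controls the right-hand side of \eqref{eq-CS}.

\begin{proposition}\label{prop-UB}
\Cref{alg-main} is $\alpha$-FDP. Under \eqref{eq-cond}, it satisfies $\E\|\hat\theta-\theta\|^2\lesssim_{\log}1\wedge\Psi_v$ for all $P\in\mathcal P_v$ and all $G_1,\dots,G_K$.
\end{proposition}

The proof is in \Cref{app-UB}. The algorithm does not use $\varepsilon$. It runs in expected polynomial time when $n=1$, because only Case~1 in the proof of \Cref{lem-local} then occurs. We make no computational claim for general $n$.

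\section{Mean estimation with few rounds}\label{sec-rounds}
\Cref{alg-main} is fully sequential, whereas the univariate procedure of \citet{Ng2026} has two stages. Say that a mechanism has \emph{$r$ rounds} if $[K]$ is divided in advance into $r$ intervals, and each $Q_k$ depends only on $Z_0$ and on the messages from earlier intervals. Let $\mathcal R^{(r)}$ be the risk \eqref{eq-risk} restricted to such mechanisms and to inliers $\cN(\theta,\Id)$ with $\|\theta\|\le n^{-1/2}$. This restriction on $\theta$ removes any need for a localisation round.

\begin{theorem}\label{thm-rounds}
Suppose that $n\alpha^2\le1$, $0<\varepsilon\le1/10$ and $1\le r\le\log_2(2d)$. Then, for every $K$,
\[
\mathcal R^{(r)}\gtrsim_{\log}\frac{1\wedge\varepsilon^2d^{1/r}}{n}.
\]
The reverse inequality holds if $K\ge Cd^6(\alpha\varepsilon)^{-2}\log^C(2nKd)$. All hidden constants and exponents are absolute.
\end{theorem}

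The proof is in \Cref{app-rounds}. The lower bound applies to every class $\mathcal P_v$, since each contains these Gaussians.

\medskip\noindent
\textbf{Example.} Take $\varepsilon=d^{-1/2}$ and $n\alpha^2\le1$, with $n$ and $1/\alpha$ polynomial in $d$, and let $K$ be a sufficiently large power of $d$. By \Cref{thm-rate}, the unrestricted Gaussian risk is $\varepsilon^2/n$ up to poly-logarithmic factors. With $r$ rounds it is larger by $d^{1/r}$, up to such factors. Of order $\log d/\log\log d$ rounds are thus necessary and sufficient for the loss to be poly-logarithmic.

\medskip
The upper bound is a private version of the recursive dimension reduction of \citet{LRV2016}. The lower bound shows that this recursion cannot be shortened. We hide $\theta$ in a chain of random subspaces, each of dimension smaller than the last by a factor of about $d^{1/r}$. The outliers in round $j$ are chosen so that the messages reveal nothing beyond the $j$th subspace. The argument uses the freedom in \eqref{eq-model} to vary $G_k$ with $k$. It makes no claim about a common outlier distribution, or about servers assigned to rounds at random.

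\section{Conclusion}
For a multivariate mean under FDP, privacy and batch contamination can be handled together at the larger of their separate costs, for light and heavy tails alike. The dimension enters the sampling and privacy terms only. In contrast to the univariate case, this requires a number of rounds that grows with the dimension.

Several problems remain open. We have not treated fewer than $d^{1+\gamma}$ servers, heterogeneous batch sizes and privacy budgets, or an unknown covariance when $v>2$. The powers of the logarithms in our bounds are large and have not been optimised. It would also be useful to know how few rounds suffice when $K$ is as small as \Cref{thm-rate} allows, and whether \Cref{lem-local} has an efficient implementation for every $n$.

\appendix
\section*{Appendices}
We use the following standard facts.
\begin{enumerate}
\item[(F1)] Suppose that martingale differences in a Euclidean space have norms at most $a$, and that the conditional second moments of their norms sum to at most $s^2$. Then their sum has norm at most $C(s\sqrt\Lambda+a\Lambda)$ outside a negligible event \citep{Pinelis1994}. The same holds for symmetric $d\times d$ matrices in operator norm, if $s^2$ bounds the norm of the sum of their conditionally expected squares \citep{Tropp2011}.
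\item[(F2)] Adapted variables in $[0,a]$ sum to at most twice the sum of their conditional means plus $a\Lambda$, except with probability $e^{-\Lambda}$.
\item[(F3)] The sum of $\lceil\Lambda\rceil$ i.i.d.\ copies of a positive semidefinite quadratic form in a centred Gaussian vector is within a factor $2$ of its mean, except with probability $2e^{-\Lambda/16}$ \citep[Lemma~1]{LM2000}.
\item[(F4)] If two probability densities are proportional on a set to which each gives mass at least $1-\eta$, then their total variation distance is at most $\eta$.
\item[(F5)] If $f(z,X)$ changes by at most $a$ when one observation changes (it has \emph{sensitivity} $a$), then sampling from a fixed measure reweighted by $e^{f(z,X)}$ is $2a$-differentially private \citep{MT2007}.
\end{enumerate}

\section{Proofs of results in \Cref{sec-rate}}
\subsection{Proof of lower bound}\label{app-LB}
\begin{proof}[Proof of \Cref{prop-LB}]
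\textbf{Step 1: An information bound.} Take $G_k=P^{\otimes n}$, and let $P$ range over a smooth family indexed by $\vartheta\in[-(4d)^{-1/2},(4d)^{-1/2}]^d$, with score $\psi$. Given $Z_{0:k-1}$, the score of $Z_k$ is $\sum_i\E\{\psi(X_{k,i})\mid Z_{0:k}\}$. By \Cref{def-fdp}, the conditional law of $X_{k,i}$ given $Z_{0:k}$ has density in $[e^{-\alpha},e^\alpha]$ with respect to $P$. As $\E\psi=0$, the score of $Z_k$ has norm at most $2n\alpha\sup_{\|u\|=1}\E|\ip u\psi|$. By the chain rule and data processing, the trace of the Fisher information of the transcript is at most
\[
J=K\sup_\vartheta\Big[n\E\|\psi\|^2\wedge4n^2\alpha^2\sup_{\|u\|=1}(\E|\ip u\psi|)^2\Big].
\]
The van Trees inequality with a product cosine-squared prior \citep{GL1995} gives
\[
\sup_\vartheta\E\|\hat\vartheta-\vartheta\|^2\ge d^2/(J+4\pi^2d^2).
\]
For $P=\cN(\vartheta,\Id)$ this yields the term $d/(nK)$ and, when $v=\infty$, the privacy term.

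\medskip\noindent
\textbf{Step 2: Privacy when $v<\infty$.} Let $q=(1/2)\wedge d/(n\alpha\sqrt K)$ and $a=q^{-1/v}/2$, and take
\[
P=(1-q)\,\cN(0,s^2\Id)+q\,\cN\big(a\vartheta,\ a^2\{\Id-(1-q)\vartheta\vartheta^\top\}\big).
\]
Its mean is $qa\vartheta$ and its covariance is $\{(1-q)s^2+qa^2\}\Id$. If $v>2$ then $qa^2\le1/4$, and some $s^2\le2$ makes the covariance $\Id$. Otherwise take $s=1$. Minkowski's inequality shows that $P\in\mathcal P_v$. Since $\|\vartheta\|\le1/2$, the score of the second component has variance at most $C$ in every direction, so $\E|\ip u\psi|\le Cq$. Hence $J\le Cd^2$, and the risk for the mean is at least $c(qa)^2=cq^{2-2/v}/4$.

\medskip\noindent
\textbf{Step 3: Contamination.} If $\TV(P_+^{\otimes n},P_-^{\otimes n})\le\varepsilon$, there are outlier distributions that make the two models \eqref{eq-model} identical \citep[Theorem~5.1]{CGR2018}. Gaussians whose means are $\varepsilon/\sqrt n$ apart then give the term $\varepsilon^2/n$. For $v<\infty$ and $\varepsilon>0$, put $q=\varepsilon/n$ and $a=q^{-1/v}/2$. Let $P_\pm$ have first coordinate $(1-q)\cN(0,s^2)+q\delta_{\pm a}$ and independent standard Gaussian remaining coordinates. The variance is the same for both signs, and some $s^2\le2$ puts both laws in $\mathcal P_v$. The total variation distance between the products is at most $nq=\varepsilon$, and the means are $q^{1-1/v}$ apart.
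\end{proof}

\subsection{Proof of upper bound}\label{app-UB}
We first analyse one stage. It relies on \Cref{lem-local} and on Lemmas~\ref{lem-product} and~\ref{lem-moments}, all of which are proved in \Cref{app-aux}.

\begin{lemma}\label{lem-stage}
There are an absolute constant $c_0\in(0,1)$ and an exponent $\kappa_0$ with the following property. Suppose that the inliers satisfy \eqref{eq-class}, that their mean has $\|\theta\|\le R$, and that
\begin{equation}\label{eq-stage}
N\ge d^{1+\gamma},\qquad\varepsilon B\le c_0R,\qquad\Lambda^{\kappa_0}\sigma\sqrt{d/N}\le R.
\end{equation}
Then \textsc{Refine}$(R)$ returns a point within $R/2$ of $\theta$, outside a negligible event.
\end{lemma}

\begin{proof}[Proof of \Cref{prop-UB}]
Each server applies \Cref{lem-local} at most once, with public inputs, so the mechanism is $\alpha$-FDP.

The numbers $\ell_0$, $L$ and $m$ are bounded by fixed powers of $\Lambda$, and $N\ge K/(\ell_0L)$. Under \eqref{eq-cond}, the conditions \eqref{eq-stage} therefore hold as soon as $R$ exceeds, by a sufficiently large power of $\Lambda$, each of
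\[
\sqrt{\frac d{nK}},\qquad\frac{Td}{n\alpha\sqrt K},\qquad\frac\varepsilon{\sqrt n},\qquad\frac{\varepsilon T}n .
\]
For finite $v$, $T$ is $R^{-1/(v-1)}$ times a fixed power of $\Lambda$. For $v=\infty$, $T\le e\Lambda^2$. In both cases \eqref{eq-stage} holds whenever $R^2\ge\Lambda^{\kappa_1}\Psi_v$, for a suitable $\kappa_1$.

Let $\ell^*\le\ell_0$ be the first $\ell$ with $4^{-\ell}<\Lambda^{\kappa_1}\Psi_v$. Projection onto a ball containing $\theta-\theta_\ell$ does not increase the error. By \Cref{lem-stage} and induction, $\|\theta_{\ell^*}-\theta\|\le2^{-\ell^*}$ outside a negligible event. The later stages move the estimate by at most $2^{1-\ell^*}$ in total. Finally, the loss never exceeds $4$, and for large $A$ the negligible event has probability at most $1/(nK)\le\Psi_v$.
\end{proof}

\begin{proof}[Proof of \Cref{lem-stage}]
Since $L\ge\Lambda^2$, we have $\lambda_i\ge RB\sqrt{NL^i}$. Since $\Lambda^H\le N^{\gamma/(2+2\gamma)}$ and $N\ge d^{1+\gamma}$, we also have $\lambda_i\ge\lambda_0\ge RB\sqrt{Nd}$. By \eqref{eq-stage} with $\kappa_0$ large, it follows that
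\begin{equation}\label{eq-slack}
\lambda_i\ge\Lambda^3Lp\{\tau\sqrt{dL^i}+B^2d\}\quad\text{and}\quad\lambda_i\ge C_2RBL^i,\qquad0\le i\le H.
\end{equation}
We condition on the set $\cO$ of contaminated servers. By (F2), outside a negligible event every block $W$ satisfies
\begin{equation}\label{eq-count}
|W\cap\cO|\le2c_0(R/B)|W|+\Lambda .
\end{equation}

\medskip\noindent
\textbf{Step 1: An idealised process.} Modify the algorithm in two ways. On the exceptional event of \Cref{lem-local}, reset $w_k=0$, so that (a) always holds and $\|Y_k\|\le2B\sqrt d$. Then replace the output of every server by an exact draw from \eqref{eq-ideal}. We show in Step~2 that, in this process, the hypothesis of (b) holds at every server outside a negligible event. Coupling the two processes one server at a time then shows that they are within negligible total variation distance. It therefore suffices to study the idealised process.

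Fix a level-$j$ block with children $W_1,\dots,W_L$, and put $\eta=1/\lambda_{j-1}$. Let $\nu^{(s)}$ be the value of $\nu_j$ during $W_s$. Until it becomes the filter, each sketch of this block evolves as
\begin{equation}\label{eq-rec}
V^{(s)}=V^{(s-1)}+\eta\Big\{\sum_{k\in W_s}\Big(Y_kY_k^\top-\frac\iota n\Id\Big)V^{(s-1)}+\nu^{(s)}\sum_{k\in W_s}(\tau\Xi_k+bY_k\xi_k^\top)\Big\}\Pi .
\end{equation}
Here $V^{(0)},\Xi_k\in\R^{d\times p}$ and $\xi_k\in\R^p$ are standard Gaussian, and they are drawn independently for each sketch. Run \eqref{eq-rec} for $s=1,\dots,L$ with an additional independent set of these Gaussian variables. Let $\Gamma_s$ be the expectation of $V^{(s)}V^{(s)\top}$ over that set alone.

\medskip\noindent
\textbf{Step 2: The filter controls the other sketches.} Fix $s$, write $\Gamma=\Gamma_{s-1}$, and let $|x|_\Gamma^2=x^\top\Gamma x/\tr\Gamma$. Condition on all the data and all the randomness, except for the Gaussian variables driving the sketches $V_{j,s},\dots,V_{j,L}$ of this block. The first step of \Cref{lem-local} does not use the queries. Hence the $Y_k$ preceding $W_s$, the numbers $\nu^{(1)},\dots,\nu^{(s-1)}$ and the matrix $\Gamma$ are all fixed by this conditioning.

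At the start of $W_s$, each of these sketches is thus a centred Gaussian matrix $V$ with $\E VV^\top=\Gamma$, made of $\lceil\Lambda\rceil$ i.i.d.\ groups of columns. Let $x$ be a vector fixed by the conditioning. By (F3), outside a negligible event,
\begin{equation}\label{eq-JL}
(\nu^{(s)})^2\le2\tr\Gamma,\qquad|x|_\Gamma/2\le\|F_jx\|\le2|x|_\Gamma,\qquad|\ip ux|\le2|x|_\Gamma
\end{equation}
for every level-$j$ query $u$ used during $W_s$.

Consider a server in $W_s$ with $w>0$. Its set $\cI$ is not fixed by the conditioning, but $\cI^*=\{i:|x_i|_\Gamma\le2T\}$ is. Apply \eqref{eq-JL} to every $x_i$ and to $S_{\cI^*}$. Then $\cI\subseteq\cI^*$, and each $i\in\cI^*$ has $\|F_jx_i\|\vee|\ip u{x_i}|\le4T$. Therefore $|S_{\cI^*}|_\Gamma\le2\|F_jS_\cI\|+8T|\cI^c|$, and by (a),
\begin{equation}\label{eq-Ybound}
|S_\cI|_\Gamma\le2\|F_jS_\cI\|+10T|\cI^c|\le24nB,\qquad|\ip u{S_\cI}|\le2|S_{\cI^*}|_\Gamma+4T|\cI^c|\le48nB.
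\end{equation}
A union bound over levels and servers proves \eqref{eq-valid}.

\medskip\noindent
\textbf{Step 3: Decomposing the second moment.} For $k\notin\cO$, let $\E_k$ denote expectation given the process up to the moment when server $k$ receives its inputs, and put $\bar Y_k=\E_kY_k$. By \Cref{lem-local}(c), $Y_k$ equals $S_{\cI_0}/n$ outside a negligible event. Both vectors are polynomially bounded, so their first two conditional moments differ negligibly. In particular, \Cref{lem-moments} gives $\|\bar Y_k-\theta\|\le2R/\Lambda$.

Let $M_k=\bar Y_k\bar Y_k^\top$ if $v>2$ and $k\notin\cO$, and let $M_k=Y_kY_k^\top$ otherwise. For a block $W$, put
\[
M_W=\sum_{k\in W}M_k\succeq0,\qquad E_W=\sum_{k\in W}\Big(Y_kY_k^\top-\frac\iota n\Id\Big)-M_W .
\]
We claim that, outside a negligible event, every child $W=W_s$ of a level-$j$ block satisfies
\begin{align}
\|E_W\|&\le RB|W|/\Lambda^2+\Lambda^2B^2(\sqrt{d|W|}+d),\label{eq-E}\\
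a_s:=\frac{\tr(M_W\Gamma_{s-1})}{\tr\Gamma_{s-1}}&\le C_1RB|W|+C_1\Lambda B^2,\label{eq-a}
\end{align}
where $C_1$ is an absolute constant. The contribution of the contaminated servers to $a_s$ is of the required order by \eqref{eq-count} and \eqref{eq-Ybound}.

\textbf{Case 1: $v\le2$.} Here $E_W=0$. For $k\notin\cO$, \eqref{eq-Ybound} bounds $|Y_k|_\Gamma^2$ by
\[
(2\|F_jY_k\|+10T|\cI_k^c|/n)^2\,\mathbf 1\{w_k>0\}\le576B^2 .
\]
By \Cref{lem-moments}, this variable has conditional mean at most $C(R^2+TR/n)\le CRB$. Now (F2) gives \eqref{eq-a}.

\textbf{Case 2: $v>2$.} A clean server contributes at most $\|\bar Y_k\|^2\le4R^2$ to $a_s$, which gives \eqref{eq-a}. A contaminated server contributes $-\Id/n$ to $E_W$, and $1/n\le B^2/\Lambda^4$. By \Cref{lem-moments}, the contribution of a clean server to $E_W$ has conditional mean of norm at most $CTR/(n\Lambda)\le CRB/\Lambda^3$. Moreover $\|Y_kY_k^\top\|\le4B^2d$ and
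\[
\|\E_k(Y_kY_k^\top)^2\|\le4B^2d\,\|\E_kY_kY_k^\top\|\le CB^4d .
\]
Then (F1) and \eqref{eq-count} give \eqref{eq-E}.

\medskip\noindent
\textbf{Step 4: Induction over the levels.} Take $C_2=100C_1$. On the event that the preceding bounds hold, we show that $\|M_W\|\le\lambda_j$ for every level-$j$ block $W$. For $j=0$ this follows from $\|M_k\|\le4B^2d$ and \eqref{eq-slack}.

Consider a level-$j$ block whose children satisfy $0\preceq\eta M_{W_s}\preceq\Id$. Since $\eta=\Lambda/\lambda_j$, the bounds \eqref{eq-slack}, \eqref{eq-E} and \eqref{eq-a} give
\[
\eta\|E_{W_s}\|\le1/L,\qquad\eta\sum_{s=1}^La_s\le1+\Lambda/100 .
\]
If $0\preceq M\preceq\Id$, the orthogonality of $\Pi$ and the Cauchy--Schwarz inequality give
\[
\|V+MV\Pi\|_{\mathrm F}^2\le\|V\|_{\mathrm F}^2+3\tr(V^\top MV).
\]
The noise in \eqref{eq-rec} is centred and independent of $V^{(s-1)}$. Using $b\|Y_k\|\le\tau\sqrt d$, \eqref{eq-JL} and \eqref{eq-slack}, it adds at most $4\eta^2pL^{j-1}\tau^2d\tr\Gamma_{s-1}\le L^{-1}\tr\Gamma_{s-1}$ to the trace. Hence
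\[
\tr\Gamma_s\le\{(1+1/L)^2(1+3\eta a_s)+1/L\}\tr\Gamma_{s-1},\qquad\text{so}\qquad\tr\Gamma_L\le pd\,e^{6+3\Lambda/100}.
\]

For a bound in the other direction, put $A_s=\eta(M_{W_s}+E_{W_s})$ and write
\[
(\Id+zA_L)\cdots(\Id+zA_1)=\sum_{i=0}^L\Phi_iz^i .
\]
Then $V^{(L)}$ is the sum of $\sum_i\Phi_iV^{(0)}\Pi^i$ and independent centred noise. Since $\tr\Pi^i=0$ for $0<|i|\le L$, we obtain $\tr\Gamma_L\ge p\sum_i\|\Phi_i\|_{\mathrm F}^2$. Thus $\max_i\|\Phi_i\|\le2^t$ for some integer $1\le t\le\log_2d+\Lambda/40+6$. \Cref{lem-product} gives $\eta\|M_W\|\le12t+1\le\Lambda$, that is, $\|M_W\|\le\lambda_j$.

\medskip\noindent
\textbf{Step 5: The error.} By \eqref{eq-count} and \eqref{eq-stage}, $|\cO|\le3c_0NR/B$. By \eqref{eq-CS} and Step~4,
\[
\frac1N\Big\|\sum_{k\in\cO}(Y_k-\theta)\Big\|\le\frac{\sqrt{|\cO|\lambda_H}}N+\frac{|\cO|R}N\le(\sqrt{3c_0C_2}+c_0)R .
\]
The clean servers contribute a bias of at most $2R/\Lambda$. By (F1) and Gaussian concentration, their fluctuations and the added noise contribute at most $C\Lambda\sigma\sqrt{d/N}$, outside a negligible event. The total is at most $R/2$ when $c_0$ is small enough.
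\end{proof}

\subsubsection{Proofs of auxiliary results}\label{app-aux}
\begin{lemma}\label{lem-product}
Let $A_s=M_s+E_s$ for $s\in[L]$, where $0\preceq M_s\preceq\Id$ and $\|E_s\|\le1/L$. Write $\Phi(z)=(\Id+zA_L)\cdots(\Id+zA_1)=\sum_i\Phi_iz^i$. If $\max_i\|\Phi_i\|\le2^t$ for an integer $t\ge1$, then $\|\sum_sM_s\|\le12t+1$.
\end{lemma}
\begin{proof}
On the complex disc $|z+1/4|\le1/4$ we have $|z|\le1/2$, and $|1+zx|\le1$ for all $x\in[0,1]$. Hence $\|\Phi(z)\|\le\{1+1/(2L)\}^L\le2$ there. The terms of degree greater than $t$ have total norm at most $\sum_{i>t}2^{t-i}\le1$. For unit vectors $x$ and $y$, the polynomial $\sum_{i\le t}x^\top\Phi_iy\,z^i$ is therefore bounded by $3$ on the disc.

By Bernstein's inequality, a polynomial of degree at most $t$ bounded by $3$ on a closed disc of radius $1/4$ has derivative at most $12t$ on that disc. Taking $z=0$ gives $\|\sum_sA_s\|=\|\Phi_1\|\le12t$.
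\end{proof}

\begin{lemma}\label{lem-moments}
Let $x$ satisfy \eqref{eq-class} with $v\le\Lambda$ and mean $\|\theta\|\le R$, and let $\tilde x=x\mathbf 1\{\|x\|_*\le T\}$. For every unit vector $u$ and every $0\le j\le H$,
\begin{gather*}
T\,\mathbb P(\|x\|_*>T)\ \vee\ \|\E\tilde x-\theta\|\ \vee\ \E\big[|\ip ux|\mathbf 1\{|\ip ux|>T\}\big]\le R/\Lambda,\\
\E\|F_j\tilde x\|^2\le2\iota+TR/\Lambda,\qquad\E\ip u{\tilde x}^2\le2+TR\sqrt d .
\end{gather*}
If $v>2$, then also $\|\Cov(\tilde x)-\Id\|\le4TR/\Lambda$.
\end{lemma}
\begin{proof}
If $\|F\|_{\mathrm F}=1$, then $\|F(x-\theta)\|$ has $L^v$ norm at most $C\sqrt v$. For $v\ge2$ this is Minkowski's inequality in $L^{v/2}$. For $v<2$ it follows from $\|Fy\|^v\le C\E_g|\ip{F^\top g}y|^v$, with $g$ standard Gaussian. As $H\le\Lambda$, both $\|x\|_*$ and $\ip ux$ have $L^v$ norm at most $\Lambda^2$.

By the choice of $T$, $\Lambda^{2v}T^{1-v}=R/\Lambda$. The first line now follows from the inequalities of Markov and H\"older. If $v\le2$, then $\E\|F_j\tilde x\|^2\le T^{2-v}\Lambda^{2v}$ and $\E\ip u{\tilde x}^2\le(T\sqrt d)^{2-v}\Lambda^{2v}$, which gives the second line. If $v>2$, the second line follows from $\E xx^\top=\Id+\theta\theta^\top$. In that case H\"older's inequality gives $\|\E xx^\top-\E\tilde x\tilde x^\top\|\le\Lambda^{2v}T^{2-v}=TR/\Lambda$, and the change of mean alters the covariance by at most $3R^2/\Lambda$.
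\end{proof}

\begin{proof}[Proof of \Cref{lem-local}]
Put $\varrho=T\sqrt d$, $T_1=\Lambda^2\varrho$ and $\beta=1/(n\sigma)$. Then $\|x_i\|\le\varrho$ for $i\in\cI_0$, and
\begin{equation}\label{eq-beta}
\beta T_1\le\alpha/(\Lambda^3m).
\end{equation}
The statistic $h(X)=\|S_{\cI_0}\|_*\vee T|\cI_0^c|$ has sensitivity $2T$. For a clean batch as in (c), \Cref{lem-moments}, (F1) and (F2) give, outside a negligible event,
\[
T|\cI_0^c|\le nR+\Lambda T,\qquad\|S_{\cI_0}\|_*\le2nR+C\{\sqrt{\Lambda n}+\sqrt{nTR}+\Lambda T\},
\]
and hence
\begin{equation}\label{eq-clean}
h(X)\le nB .
\end{equation}
In both cases below, write $y_l=n^{-1}\sum_{i\in\cI}[\ip{u_l}{x_i}]_{4T}$.

\medskip\noindent
\textbf{Case 1: $B\le\Lambda^3T/(n\alpha)$.} Take $b=0$, $\cI=\cI_0$ and $w=1\wedge\{2-h(X)/(nB)\}_+$. Then (a) is immediate, and (c) follows from \eqref{eq-clean}. Let $a_0=w$ and $a_l=w^2[\sigma y_l/\tau]_1$ for $l\in[m]$. These numbers lie in $[-1,1]$ and have sensitivity at most $5T/(nB)$. With $T_2=2\Lambda^2nB\sqrt d$, draw $z_0,\dots,z_m$ independently from the densities proportional to
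\[
\phi(z)\exp\Big(\beta a_l\Big[\sum_{i\in\cI}[\ip z{x_i}]_{T_1}\Big]_{T_2}\Big).
\]
Output $\zeta_0=\sigma z_0$ and $\zeta_l=\tau z_l$. The exponent has sensitivity at most $12\beta T_1$, so privacy follows from (F5), \eqref{eq-beta} and composition.

If $w=0$, the draws are standard Gaussian and (b) holds. Otherwise $\|S_\cI\|\le T_2/\Lambda^2$. The exponent is bounded by $\beta T_2\le2$, so the density is at most $e^4\phi$, and $\|\beta a_lS_\cI\|\le1$. The event that some truncation in the display is active is therefore negligible, both under this density and under $\cN(\beta a_lS_\cI,\Id)$. Off that event the two densities are proportional, so (F4) applies. Finally, $\sigma\beta a_0S_\cI=Y$, and under \eqref{eq-valid} we have $\tau\beta a_lS_\cI=YY^\top u_l$. This proves (b).

\medskip\noindent
\textbf{Case 2: $B>\Lambda^3T/(n\alpha)$.} Take $b=mB$ and $t=\Lambda^2/\alpha$, so that $tT\le nB/\Lambda$.

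\textbf{Step 1: The mechanism.} For any batch $X$, let
\[
q(z\mid X)\propto\phi(z)\,\mathbf 1\{\|z\|\le\Lambda\sqrt d\}\exp\Big(\beta\sum_{i=1}^n[\ip z{x_i}]_{T_1}\Big).
\]
By (F5), $q$ is $4\beta T_1$-differentially private. By \eqref{eq-beta}, it changes by a factor of at most $e$ between batches at Hamming distance at most $t$. Write $X_\cI$ for the batch with the observations outside $\cI$ set to zero. Let $\mathcal H$ be the set of batches for which
\begin{equation}\label{eq-H}
h(X)\le nB,\qquad\max_{i\in\cI_0}\beta|\ip{S_{\cI_0}}{x_i}|\le T_1/8,\qquad\TV\big(q(\cdot\mid X_{\cI_0}),\cN(\beta S_{\cI_0},\Id)\big)\le e^{-\Lambda}.
\end{equation}
Let $D(X)$ be the Hamming distance from $X$ to $\mathcal H$.

In the first step, draw a standard Laplace variable $\upsilon$ and set $w=\mathbf 1\{D(X)+2\upsilon/\alpha\le t/2\}$. If $w=0$, set $\cI=\emptyset$. If $w=1$, draw $z^\circ\sim q(\cdot\mid X_{\cI_0})$ and set
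\[
\cI=\{i\in\cI_0:|\ip{z^\circ}{x_i}|\le T_1/4\}.
\]

In the second step, draw independently $z_0,\dots,z_m\sim q(\cdot\mid X_\cI)$, standard Gaussian vectors $g_l$, and scalars $\chi_l$ with density proportional to $\exp\{-\int_0^\chi[x]_\Lambda\,\dd x\}$. With $\hat y_l=y_l+b\chi_l$, output
\[
\zeta_0=\sigma z_0,\qquad\zeta_l=\hat y_l\sigma z_l+(\tau^2-\hat y_l^2\sigma^2)_+^{1/2}g_l .
\]

The choice of $w$ is $\alpha/2$-differentially private. Given $w$ and $z^\circ$, membership of $i$ in $\cI$ depends on $x_i$ alone. The $m+2$ draws from $q$ therefore cost at most $12\alpha/\Lambda^3$ in total. The log-density of $\chi_l$ is $\Lambda$-Lipschitz, so the $\hat y_l$ cost at most $8m\Lambda T/(nb)\le8\alpha/\Lambda^2$ in total. The mechanism is thus $\alpha$-differentially private.

\textbf{Step 2: Arbitrary batches.} Outside a negligible event, $|\upsilon|\le\Lambda$. Then $w=1$ implies $D(X)\le t$, and $D(X)=0$ implies $w=1$. Suppose that $w=1$ and $D(X)\le t$. Let $X'\in\mathcal H$ be a nearest batch, let $\tilde X'$ be its filtered version $X'_{\cI_0(X')}$, and let $S'$ be the sum of $\tilde X'$. Define
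\[
\mathcal E=\Big\{z:\|z\|\le\Lambda\sqrt d,\ \max_{i\in\cI_0}|\ip{z-\beta S'}{x_i}|\le T_1/8\Big\}.
\]
As $\|\beta S'\|\le\sqrt d$, the set $\mathcal E^c$ is negligible under $\cN(\beta S',\Id)$, and hence under $q(\cdot\mid\tilde X')$ by \eqref{eq-H}. It is then negligible under $q(\cdot\mid X'')$ for every $X''$ within distance $t$ of $\tilde X'$. This includes $X''=X_{\cI_0}$, so we may assume that $z^\circ\in\mathcal E$.

By the second condition in \eqref{eq-H}, every $i\in\cI_0$ at which $X$ and $X'$ agree now belongs to $\cI$. Hence $X_\cI$ is within distance $t$ of $\tilde X'$. This gives $\|S_\cI\|_*\le nB+2tT$ and $T|\cI^c|\le nB+tT$, which proves (a). It also shows that $w=1$ and $\cI=\cI_0$ when $X\in\mathcal H$.

Every $i\in\cI$ has $|\ip{\beta S'}{x_i}|\le3T_1/8$, because $z^\circ\in\mathcal E$. Hence $|\ip z{x_i}|\le T_1/2$ for all $z\in\mathcal E$, and $q(\cdot\mid X_\cI)$ is proportional to $\cN(\beta S_\cI,\Id)$ on $\mathcal E$. The set $\mathcal E^c$ is negligible under both laws, the second because $\beta\|S_\cI-S'\|\le2t\beta\varrho\le1$. By (F4), each $\sigma z_l$ is within negligible distance of $\cN(Y,\sigma^2\Id)$. This also holds when $w=0$.

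By (F4) again, each $\chi_l$ is within negligible distance of $\cN(0,1)$. Under the hypothesis of (b), $y_l=\ip{u_l}Y$, and $|\hat y_l|\le\tau/\sigma$ whenever $|\chi_l|\le\Lambda$. Given such a $\hat y_l$, the law of $\zeta_l$ is within negligible distance of $\cN(\hat y_lY,\tau^2\Id)$. Integrating over $\chi_l$ proves (b).

\textbf{Step 3: Clean batches.} It remains to show that a clean batch lies in $\mathcal H$ outside a negligible event. Write $\tilde x_i$ for the filtered observations and $S$ for their sum. The first condition in \eqref{eq-H} is \eqref{eq-clean}. For the second, condition on $\tilde x_i$ and apply (F1) and \Cref{lem-moments} to $\sum_{i'\ne i}\ip{\tilde x_{i'}}{\tilde x_i}$. This gives
\[
\beta|\ip S{\tilde x_i}|\le C\beta\varrho\big\{\Lambda\varrho+nR+\sqrt{\Lambda n(2+\varrho R)}\big\}\le C\varrho\le T_1/8 .
\]

For the third condition we need a margin bound, which we prove by the PAC-Bayes argument of \citet{LS2002}. Let $\mathsf N(y)=\#\{i:|\ip y{\tilde x_i}|>3/4\}$ and $s=1/(4\Lambda\varrho)$. For each $y$ we have $\E e^{\mathsf N(y)-2\E\mathsf N(y)}\le1$. Except with probability $e^{-\Lambda}$, the integral of $e^{\mathsf N-2\E\mathsf N}$ against $\cN(0,s^2\Id)$ is therefore at most $e^\Lambda$. The Donsker--Varadhan inequality then gives, simultaneously for all $\Delta\in\R^d$,
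\[
\int(\mathsf N-2\E\mathsf N)\,\dd\cN(\Delta,s^2\Id)\le8\Lambda^2\varrho^2\|\Delta\|^2+\Lambda .
\]
Under $y\sim\cN(\Delta,s^2\Id)$, the quantity $|\ip{y-\Delta}{\tilde x}|$ exceeds $1/4$ with probability at most $2e^{-\Lambda^2/2}$. Hence
\begin{equation}\label{eq-margin}
\#\{i:|\ip\Delta{\tilde x_i}|>1\}\le4n\,\mathbb P(|\ip\Delta{\tilde x}|>1/2)+20\Lambda^2\varrho^2\|\Delta\|^2 .
\end{equation}
Here the additive constants have been absorbed, because the left-hand side vanishes unless $\varrho\|\Delta\|>1$.

Let $\mathcal K=\{z:\max_i|\ip z{\tilde x_i}|\le T_1/2\}$. For $\|z\|\le\Lambda\sqrt d$, let $\Delta=\Delta(z)$ be $z$ minus its projection onto $\mathcal K$, so that $\|\Delta\|\le\Lambda\sqrt d$. Apply \eqref{eq-margin} to $\Delta/y$ and integrate over $y\ge T_1/2$. Using $T_1/(4\|\Delta\|)\ge T$ and \Cref{lem-moments}, we get
\begin{align*}
\psi(z):=\beta\sum_i(|\ip z{\tilde x_i}|-T_1)_+&\le8\beta n\,\E\big[|\ip\Delta{\tilde x}|\mathbf 1\{|\ip\Delta{\tilde x}|>T_1/4\}\big]+40\beta\varrho\|\Delta\|^2\\
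&\le\|\Delta\|+\|\Delta\|^2/8 .
\end{align*}
Up to normalisation, the density of $q(\cdot\mid X_{\cI_0})$ with respect to $\cN(\beta S,\Id)$ is zero outside the ball, is at most $e^{\psi}$ inside it, and equals $1$ where $\psi=0$ inside it. Also, $\psi(z)>0$ forces $\|\Delta\|\ge T_1/(2\varrho)=\Lambda^2/2$.

By the second condition in \eqref{eq-H}, $\mathcal K$ has probability at least $1/2$ under $\cN(\beta S,\Id)$. Gaussian isoperimetry then bounds the probability of $\{\|\Delta\|\ge x\}$ by $e^{-x^2/2}$. Hence the integral of $e^\psi$ over the part of the ball where $\psi>0$ is at most $e^{-c\Lambda^2}$. So is the Gaussian probability of the complement of the ball. By (F4), the third condition holds, and (c) follows.
\end{proof}

\section{Proofs of results in \Cref{sec-rounds}}\label{app-rounds}
\subsection{Proof of lower bound}
\begin{proof}[Proof of the lower bound in \Cref{thm-rounds}]
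We condition on the seed throughout.

\medskip\noindent
\textbf{Step 1: The prior.} Let $s=\lfloor d^{1/r}\rfloor$ and $D_j=s^{r-j}$, and regard $\R^{D_0}$ as a subspace of $\R^d$. For $j\in[r+1]$, let $\xi_j$ be uniform on $\{\pm1\}^{D_{j-1}}$, independently, so that $\xi_{r+1}$ is a single sign. For $j\le r$ and $t\in\R^{D_j}$, put $(\xi_j\circ t)_i=\xi_{j,i}t_{\lceil i/s\rceil}$. The map $A_jt=s^{-1/2}\xi_j\circ t$ is an isometry. Set
\[
\theta=n^{-1/2}\delta A_1\cdots A_r\xi_{r+1},\qquad\delta=1\wedge\varepsilon\sqrt s/\Lambda^7 .
\]

Fix a round $j$, and write $D=D_{j-1}$, $D'=D_j$, $\xi=\xi_j$ and $a=\delta/\sqrt D$. Let $\omega=\sqrt{D'}A_{j+1}\cdots A_r\xi_{r+1}$, which lies in $\{\pm1\}^{D'}$ and is independent of $\xi_1,\dots,\xi_j$. We \emph{lift} a law on $\R^D$ to a law on batches as follows. Draw a batch of standard Gaussian vectors, with mean $\bar X$. Replace its component $\sqrt n(A_1\cdots A_{j-1})^\top\bar X$ by a draw from the given law, keeping the orthogonal components. The inlier law is the lift of $\cN(a\,\xi\circ\omega,\Id)$.

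Let $\mu$ be the $D$-fold product of $\{\cN(a,1)+\cN(-a,1)\}/2$, and let $g(y)=\tanh(ay)\mathbf 1\{|y|\le\Lambda\}$. For $t\in\R^{D'}$ with $\|t\|_\infty\le t_0:=1/(2a\Lambda)$, define the probability measure
\[
\dd P_t(y)=\prod_{i=1}^D\{1+(\xi\circ t)_i\,g(y_i)\}\,\dd\mu(y).
\]
Without the indicator in $g$, $P_\omega$ would equal $\cN(a\,\xi\circ\omega,\Id)$. The two are therefore within negligible total variation distance.

\medskip\noindent
\textbf{Step 2: Matching moments.} For $u\ge1$, let $U_u$ be the uniform law on $\{\pm u\}^{D'}$. Let $U_{u,\omega}$ be the product law on the same set with mean $\omega$, so that $U_{1,\omega}=\delta_\omega$. Every moment of degree at most $e_0=\lceil\Lambda\rceil$ of either law is a polynomial in $u$ of degree at most $e_0$.

Put $e_1=e_0+1$ and $u_l=1+l^2\Lambda^3\sqrt{D'}/\varepsilon$ for $l\in[e_1]$. By the choice of $\delta$, $u_l\le t_0$. The Lagrange weights that extrapolate from these nodes to $u=1$ are
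\[
c_l=\prod_{i\ne l}\frac{i^2}{i^2-l^2},\qquad|c_l|=\frac{2(e_1!)^2}{(e_1-l)!(e_1+l)!}\le2 .
\]
Define
\begin{gather*}
\rho_\omega=\sum_{l=1}^{e_1}\Big\{\frac\varepsilon{e_1}U_{u_l}-(1-\varepsilon)c_l(U_{u_l,\omega}-U_{u_l})\Big\},\\
\pi_\omega=(1-\varepsilon)\delta_\omega+\rho_\omega,\qquad\pi=(1-\varepsilon)U_1+\frac\varepsilon{e_1}\sum_{l=1}^{e_1}U_{u_l}.
\end{gather*}
The signed measure $\pi_\omega-\pi$ annihilates all polynomials of degree at most $e_0$, and its total variation norm is at most $C\Lambda$.

At a point $u_l\epsilon$, with $\epsilon\in\{\pm1\}^{D'}$, we have $\dd U_{u_l,\omega}/\dd U_{u_l}=\prod_i(1+\epsilon_i\omega_i/u_l)$. This is within $4\varepsilon/\Lambda^2\le\varepsilon/(2e_1)$ of $1$ when $|\ip\epsilon\omega|\le\Lambda\sqrt{D'}$. By Hoeffding's inequality, the remaining points have negligible mass under both laws. Hence $\rho_\omega$, which has total mass $\varepsilon$, has a negligible negative part.

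Let $\rho_\omega^+$ be its positive part normalised to a probability measure. For every server $k$ in round $j$, take $G_k$ to be the lift of $\int P_t\,\dd\rho_\omega^+(t)$. The law of $X_k$ is then within negligible distance of the lift of $\int P_t\,\dd\pi_\omega(t)$. We compare it with the \emph{reference law}, the lift of $\int P_t\,\dd\pi(t)$, which depends only on $\xi_1,\dots,\xi_j$.

\medskip\noindent
\textbf{Step 3: One message.} Fix $\xi_1,\dots,\xi_{j-1}$, $\omega$ and the messages of the earlier rounds. Let $q(z\mid X)$ be a density of $Q_k$ with respect to $Q_k(\cdot\mid0)$, in a version that satisfies the privacy inequality pointwise. Such a version is obtained as an upper limit along refining finite partitions. Let $f_z(y)$ be the mean of $q(z\mid X)$ under the lift of $\delta_y$. It does not depend on $\xi$.

Write $\E_0$ for expectation under a standard Gaussian batch. The function $\log q(z\mid\cdot)$ has bounded differences $\alpha$, so the exponential moment form of McDiarmid's inequality gives
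\[
\E_0q^4\le e^{2n\alpha^2}(\E_0q)^4\le e^2(\E_0q)^4 .
\]
The likelihood ratio of $\mu$ to $\cN(0,\Id)$ has second moment at most $e^{\delta^2}\le e$. By the inequalities of Jensen and Cauchy--Schwarz,
\begin{equation}\label{eq-L2}
\|f_z\|_{L^2(\mu)}\le3\,\E_0q(z\mid X).
\end{equation}

For $S\subseteq[D]$, let $\hat f_z(S)=\int f_z(y)\prod_{i\in S}g(y_i)\,\dd\mu(y)$. Then
\[
\int f_z\,\dd P_t=\sum_{S\subseteq[D]}\hat f_z(S)\prod_{i\in S}\xi_it_{\lceil i/s\rceil}.
\]
The terms with $|S|\le e_0$ are annihilated by $\pi_\omega-\pi$. The functions $\prod_{i\in S}g(y_i)$ are orthogonal in $L^2(\mu)$ and have norms at most $(a\Lambda)^{|S|}$. For $\|t\|_\infty\le t_0$, Bessel's inequality therefore bounds the mean square over $\xi$ of the remaining terms by
\[
\sum_{|S|>e_0}\hat f_z(S)^2t_0^{2|S|}\le4^{-e_0}\|f_z\|_{L^2(\mu)}^2 .
\]
Now integrate over $t$ against $|\pi_\omega-\pi|$, and over $z$ using \eqref{eq-L2}. On average over $\xi$, the laws of $Z_k$ under the true and reference batches are within $C\Lambda2^{-e_0}$ plus a negligible amount. This is negligible.

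\medskip\noindent
\textbf{Step 4: Conclusion.} Consider the process in which every batch has its reference law. In it, the messages before round $j$ are independent of $(\xi_j,\dots,\xi_{r+1})$, so Step~3 applies to each server. Coupling one server at a time, the joint laws of $(\xi_{1:r+1},Z_{1:K})$ in the true and reference processes are within negligible distance, and so within $1/4$.

In the reference process, $\xi_{r+1}$ is independent of $(\xi_{1:r},Z_{1:K})$. Any estimator is then at distance at least $\delta/\sqrt n$ from $\theta$ with probability at least $1/2$. Hence $\mathcal R^{(r)}\ge\delta^2/(4n)$, and $s\ge d^{1/r}/2$ completes the proof.
\end{proof}

\subsection{Proof of upper bound}
\begin{proof}[Proof of the upper bound in \Cref{thm-rounds}]
The estimator $0$ has risk at most $1/n$. For the other bound, let $s=2d^{1/r}$, use $N=\lfloor K/r\rfloor$ servers in each round, and start from $\mathcal V=\R^d$.

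In a round with $D=\dim\mathcal V\ge1$, server $k$ computes the coordinates $y_k\in\R^D$ of the projection of $\sqrt n\bar X_k$ onto $\mathcal V$, where $\bar X_k$ is its batch mean. It resets $y_k=0$ if $\|y_k\|>\Lambda\sqrt D$. It then publishes $(y_k,y_ky_k^\top)$ with independent Laplace noise of scale $4\Lambda^2d^2/\alpha$ in each entry, which is $\alpha$-differentially private. From these messages form the plug-in mean $\hat\mu$ and the symmetrised plug-in covariance $\hat\Sigma$. The next subspace $\mathcal V'$ is spanned by the top $\lfloor D/s\rfloor$ eigenvectors of $\hat\Sigma$. On the orthogonal complement of $\mathcal V'$ in $\mathcal V$, estimate $\sqrt n\theta$ by $\hat\mu$. After $r$ rounds the remaining subspace is $\{0\}$.

Let $\mu$ be the projection of $\sqrt n\theta$ onto $\mathcal V$, so that $\|\mu\|\le1$, and put
\[
b=\frac1N\sum_{k\in\cO}(y_k-\mu),\qquad M=\frac1N\sum_{k\in\cO}(y_k-\mu)(y_k-\mu)^\top .
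\]
Outside a negligible event, $|\cO|\le3\varepsilon N$ and no clean server resets its vector. By standard Gaussian and Laplace concentration, the sampling and privacy errors in $\hat\mu$ and $\hat\Sigma$ are then at most $C\Lambda^4d^3/(\alpha\sqrt N)\le\varepsilon$. Hence
\[
\|\hat\mu-\mu-b\|\le C\varepsilon,\qquad\|\hat\Sigma-\Id-(M-bb^\top)\|\le C\varepsilon,\qquad bb^\top\preceq3\varepsilon M,\qquad\tr M\le12\varepsilon\Lambda^2D .
\]
Thus $M/2\preceq M-bb^\top\preceq M$, and the $(\lfloor D/s\rfloor+1)$th eigenvalue of $\hat\Sigma-\Id$ is at most $C\varepsilon\Lambda^2s$. On the complement of $\mathcal V'$, the quadratic form of $M$ is therefore at most $C\varepsilon\Lambda^2s$, and the component of $b$ has squared norm at most $C\varepsilon^2\Lambda^2s$.

Summing over the $r\le\Lambda$ orthogonal pieces bounds the squared error for $\sqrt n\theta$ by $C\Lambda^3\varepsilon^2d^{1/r}$. We finally project the estimate of $\sqrt n\theta$ onto the unit ball. The negligible event then contributes at most $1/K\le\varepsilon^2$ to its risk.
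\end{proof}

\end{document}
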